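\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}

\title{Exponential decay for the marked random connection model by trading edges for vertices}
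\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the cluster size in a marked Poisson random connection model has an exponential tail at every subcritical intensity if the spatial integral of the connection function is uniformly integrable in the marks. An example shows that bounded expected degrees are not enough. For two classes of models with unbounded expected degrees, one exponential moment suffices.

For monotone models, the mean cluster size is finite throughout the subcritical phase whenever the longest edge from a vertex to one of no larger mark has a finite $2d$th moment. The exponent $2d$ cannot be lowered. In particular, the subcritical Poisson--Boolean model has finite mean cluster size if and only if the radius has a finite $2d$th moment. For general radius distributions in dimension $d\ge3$ this previously required $5d-3$ moments.
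\end{abstract}

\section{Introduction}

Scatter points in $\R^d$ according to a Poisson process of intensity $\lambda$ and give each an independent mark. Join pairs of points independently, with a probability that depends on their displacement and their marks. The resulting graph is the \emph{marked random connection model} (RCM). It includes the Poisson--Boolean model, where the mark is a radius, and the continuum version of scale-free percolation, where the mark is a weight.

Below the critical intensity $\lambda_c$ all clusters are finite, and the \emph{sharpness} problem is to show that they are small. Without marks, the cluster size has an exponential tail for every $\lambda<\lambda_c$. K\"upper and Penrose \cite{KP} proved this for connection functions of bounded support. Higgs \cite{Higgs} proved it for all integrable, radially decreasing ones, by adapting a method of Vanneuville \cite{Van}.

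Two recent papers extend this to marked models. Chebunin and Last \cite{CL} assume that the spatial integral of the connection function is square integrable in one mark, uniformly in the other. This covers every integrable unmarked model but forces the expected degrees to be bounded, and they pose the problem of weakening it. Caicedo and Kolesnikov \cite{CK} allow unbounded expected degrees. They assume a geometric replacement property and exponential moments of \emph{all} orders, and ask whether either assumption can be relaxed.

For the Poisson--Boolean model, a finite $2d$th moment of the radius is necessary for the mean cluster size to be finite. Gou\'er\'e and Th\'eret \cite{GT} showed that it is sufficient at intensities where large annuli are unlikely to be crossed. That this includes all $\lambda<\lambda_c$ is known for $d=2$ \cite{ATT}, for radii with $5d-3$ moments \cite{DRT}, and for all but countably many power laws \cite{DT}.

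The simplest conjecture would be that exponential decay at one positive intensity implies exponential decay for all $\lambda<\lambda_c$. We show that this is false in every dimension, even with bounded expected degrees. We then prove it for the Poisson--Boolean model and for the usual weight-dependent models. These are instances of a general theorem which contains the results on subcritical exponential decay of the cluster size in stationary models from \cite{Higgs,CL,CK}. For the mean cluster size in the Poisson--Boolean model we reach the optimal exponent $2d$.

Our first tool is a version of Vanneuville's comparison in which each mark is thinned at its own rate. We prove it directly in the continuum. It says little about large marks, which it thins almost completely, and the main new step deals with them by trading long edges for extra vertices. Under a $2d$th moment assumption, a box of side $r$ contains an edge of length about $r$ with probability $O(r^{-d})$. If annuli were crossed at all scales, any two points near the box would be joined by short edges with probability at least $cr^{-d+1/8}$. The long edges in the box could then be deleted in exchange for raising the intensity nearby by $O(r^{-1/16})$. These costs are summable over dyadic scales, so we are reduced to a model of bounded range.

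\subsection{Definitions}

Throughout, $d\ge1$. We write $B(x,r)$ for a closed Euclidean ball, $B_r=B(0,r)$, and $v_d$ for the volume of $B_1$.

\begin{definition}[Marked random connection model]
Let $(\M,Q)$ be a standard Borel probability space. Let $g:\R^d\times\M^2\to[0,1]$ be measurable, with $g(x,a,b)=g(-x,b,a)$. The vertices of the RCM form a Poisson process on $\R^d\times\M$ of intensity $\lambda\,\rmd x\,Q(\rmd a)$. Given the vertices, $(x,a)$ and $(y,b)$ are joined with probability $g(y-x,a,b)$, independently for different pairs. Put
\[
D(a,b)=\int g(x,a,b)\,\rmd x,\qquad
\deg(a)=\int D(a,b)\,Q(\rmd b),\qquad
w(a)=1+\|D(a,\cdot)\|_2,
\]
where $\|\cdot\|_p$ is the norm of $L^p(Q)$. We always assume $\deg(a)<\infty$ for all $a$.
\end{definition}

\begin{definition}[Volume tail]
Add a \emph{root} vertex $(0,a)$ and let $\cC_a$ be its cluster. Write $\cC$ for this cluster when $a$ is sampled from $Q$. Set
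\[
\psi_n(\lambda)=\bbP_\lambda[|\cC|\ge n],\qquad \chi(\lambda)=\E_\lambda|\cC|,
\]
\[
\lambda_c=\sup\{\lambda:\bbP_\lambda[|\cC|=\infty]=0\},\qquad
\lambda_T=\sup\{\lambda:\chi(\lambda)<\infty\}.
\]
There is \emph{exponential decay} at $\lambda$ if $\psi_n(\lambda)\le Ce^{-cn}$ for some $c,C>0$ and all $n$.
\end{definition}

\begin{definition}[Monotone models]
The model is \emph{monotone} if $\M$ is a closed subset of $[0,\infty)$, the function $g(x,a,b)$ is a non-increasing function of $|x|$ and is non-decreasing in $a$ and $b$, and the smallest mark $a_0$ has $\deg(a_0)>0$.

The \emph{reach} of a vertex is the supremum of the lengths of its edges to vertices whose mark is at most its own, with $\sup\varnothing=0$. Let $\sR$ be the reach of the root at intensity $1$, with its mark sampled from $Q$.
\end{definition}

\begin{definition}[Three conditions]
We consider the following alternative assumptions.
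\begin{description}
\item[(UI)] The functions $D(a,\cdot)$, $a\in\M$, are uniformly integrable:
\[
\lim_{L\to\infty}\ \sup_a\int D(a,b)\one\{D(a,b)>L\}\,Q(\rmd b)=0 .
\]
\item[(Dom)] There is a function $A\ge1$ in $L^2(Q)$ such that $g(x,a,b)\le A(a)g(x,a',b)$ for all $x,a,a',b$.
\item[(Range)] The model is monotone and $\E\sR^{2d}<\infty$.
\end{description}
\end{definition}

\subsection{Main results}

\begin{theorem}[Exponential decay]\label{thm:exp}
There is exponential decay at every $\lambda<\lambda_c$ in each of the following cases:
\begin{enumerate}
\item[(i)] \emph{(UI)} holds;
\item[(ii)] \emph{(Dom)} or \emph{(Range)} holds, and $\int e^{tw}\,\rmd Q<\infty$ for some $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Without marks, (UI) says that $g$ is integrable. The hypothesis of \cite[Theorem 1.2]{CL} is that $w$ is essentially bounded, which implies (UI) after discarding a null set of marks. The improvement is strict. For instance, if edges have length at most the smaller of the two marks, then (UI) needs only $d$ moments of the mark, where \cite{CL} needs $2d$.

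The weighted models of \cite{CK} are monotone, with reach at most $2\ell(a)+R_0$ and $w\le C(1+\ell^d)$ in their notation. Case (ii) thus removes their replacement property and uses only one exponential moment of $\ell^d$.
\end{remark}

\begin{remark}
The degree of the root is Poisson with mean $\lambda\deg(a)$. Exponential decay at any $\lambda>0$ therefore forces $\int e^{t\deg}\,\rmd Q<\infty$ for some $t>0$. So the moment assumption in (ii) is necessary whenever $w\le C(1+\deg)$.
\end{remark}

We deduce case (ii) from the next theorem, which needs no exponential moment.

\begin{theorem}[Finite mean cluster size]\label{thm:mean}
Each of \emph{(UI)}, \emph{(Dom)} and \emph{(Range)} implies $\lambda_T=\lambda_c$. Under \emph{(Range)}, if $s\ge1$ and $\E\sR^{d(s+1)}<\infty$, then $\E_\lambda|\cC|^s<\infty$ for all $\lambda<\lambda_c$.
\end{theorem}

For the standard examples these conditions are exact. Part (b) below concerns the weight-dependent models of \cite{GHMM}.

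\begin{corollary}[Standard models]\label{cor:models}
Let $0<\lambda<\lambda_c$.
\begin{enumerate}
\item[(a)] In the Poisson--Boolean model, $\M=[0,\infty)$ and $g(x,a,b)=\one\{|x|\le a+b\}$, with $Q(\{0\})<1$. For every $s\ge1$,
\[
\E_\lambda|\cC|^s<\infty\quad\Longleftrightarrow\quad\int a^{d(s+1)}\,Q(\rmd a)<\infty .
\]
There is exponential decay if and only if $\int e^{ta^d}Q(\rmd a)<\infty$ for some $t>0$.
\item[(b)] Let $\M=[1,\infty)$ and $g(x,a,b)=\rho(|x|^d/\kappa(a,b))$, where $\kappa(a,b)$ is $\max(a,b)$, $a+b$ or $ab$. Let $\rho$ be non-increasing with $0<\int_0^\infty\rho<\infty$. Suppose that either $\rho(u)\le C\rho(2u)$ for all $u$, or $\int_0^\infty u^2\rho(u)\,\rmd u<\infty$. Then there is exponential decay if and only if $\int e^{ta}Q(\rmd a)<\infty$ for some $t>0$.
\end{enumerate}
\end{corollary}

The last theorem shows that (UI) cannot be weakened to boundedness in $L^1$. It also shows that the exponent in (Range) cannot be lowered, even among models with $\lambda_T>0$.

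\begin{theorem}[Failure of sharpness]\label{thm:counter}
In every dimension there are models with $0<\lambda_T<\lambda_c$ of each of the following kinds.
\begin{enumerate}
\item[(a)] The function $g$ is non-increasing in $|x|$, $\sup_a\deg(a)<\infty$, and there is exponential decay for all small $\lambda$.
\item[(b)] The model is monotone, $\iint D^2\,\rmd Q\,\rmd Q<\infty$, and $\E\sR^\alpha<\infty$ for every $\alpha<2d$.
\end{enumerate}
\end{theorem}

\begin{remark}
We leave two questions open. We do not know whether an exponential moment of $w$ suffices for every monotone model, without (Dom) or (Range). We also do not settle the question of \cite{DRT,DT} about annulus crossings in the Poisson--Boolean model when the radius has $d$ but not $2d$ moments. There $\chi(\lambda)=\infty$ for all $\lambda>0$.
\end{remark}

\section{Proof of main results}

Section~\ref{sec:comparison} proves the comparison inequality and reduces Theorem~\ref{thm:exp} to Theorem~\ref{thm:mean}. Sections~\ref{sec:dom} and~\ref{sec:range} prove Theorem~\ref{thm:mean} under (Dom) and (Range). Section~\ref{sec:counter} constructs the counterexamples.

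We will use RCMs with a general intensity measure $\nu$, absolutely continuous with respect to $\rmd x\,Q(\rmd a)$. We write $g(y,z)$ for the connection probability of two marked points, and $\cC_x$ for the cluster of an added marked point $x$. We use the Mecke equation and Harris' inequality \cite{LP}. The latter holds for the RCM, by applying it first to the edges and then to the vertices.

We also use the spatial Markov property, see \cite[Section 5]{CL}. Once a set of vertices $K$ and all its neighbours have been explored, the undiscovered vertices form an RCM whose intensity is $\nu$ times the probability of having no edge to $K$.

One consequence is the following. Let $S$ be a set of marked points, and let $K$ be the cluster of a root in the subgraph induced by $S$ and the root. An \emph{exit} is a vertex outside $S\cup K$ adjacent to $K$. Any path from the root to a vertex outside $K$ has a final segment which starts at an exit and avoids $K$. Given $K$, the graph $G\setminus K$ is an RCM of intensity at most $\nu$. Hence, for $\Phi(z,G)\ge0$ increasing in $G$, the Mecke equation gives
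\begin{equation}\label{eq:exit}
\E\sum_{\text{exits }z}\Phi(z,G\setminus K)\le\int_{S^c}\bbP[z\text{ is adjacent to }K]\;\E\,\Phi(z,G^z)\,\nu(\rmd z),
\end{equation}
where $G^z$ is the RCM with $z$ added.

\subsection{Stochastic comparison}\label{sec:comparison}

The next lemma is an inhomogeneous form of the inequalities in \cite{Van,Higgs}. We use the convention $e^{-\infty}=0$.

\begin{lemma}[Thinning each mark at its own rate]\label{lem:comparison}
Suppose that every added point has finite expected degree under $\nu$. Let $h>0$ and $q(x)=\E_\nu e^{-h|\cC_x|}$. Then for every $x$,
\[
\E_{q\nu}\,e^{h|\cC_x|}\le 1/q(x).
\]
\end{lemma}

\begin{proof}
For a finite set $Y$ of added points, let $N_n(Y)$ be the number of Poisson points within graph distance $n$ of $Y$, and let $N(Y)=\lim_nN_n(Y)$. For $\mu\le\nu$ set
\[
Z(\mu,Y)=\E_\mu e^{-hN(Y)}>0,\qquad V_n(\mu,Y)=\E_{q\mu}e^{hN_n(Y)} .
\]
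We have $N(Y\cup\{x\})\le N(Y)+N(\{x\})$. By Harris' inequality and monotonicity in $\mu$,
\begin{equation}\label{eq:Z}
e^{-h}Z(\mu,Y\cup\{x\})\ge e^{-h}Z(\nu,\{x\})Z(\mu,Y)=q(x)Z(\mu,Y).
\end{equation}

We prove by induction on $n$ that $V_n(\mu,Y)Z(\mu,Y)\le1$ for all $\mu\le\nu$ and all $Y$. The case $n=0$ is clear. Let $g_Y(z)=1-\prod_{y\in Y}(1-g(y,z))$. Under $\mu$, the neighbours of $Y$ form a finite Poisson process $\zeta$ of intensity $g_Y\mu$. The other points form an independent one of intensity $\mu'=(1-g_Y)\mu$. Define
\[
F(\zeta)=e^{-h|\zeta|}Z(\mu',\zeta),\qquad \Pi(\zeta)=\prod_{z\in\zeta}q(z),\qquad m=\int(1-q)g_Y\,\rmd\mu .
\]
Let $\E'$ denote expectation when $\zeta$ has intensity $qg_Y\mu$. The induction hypothesis and a change of measure give, respectively,
\[
V_{n+1}(\mu,Y)\le\E'[1/F],\qquad Z(\mu,Y)=e^{-m}\,\E'[F/\Pi].
\]
The function $1/F$ is increasing in $\zeta$, and so is $F/\Pi$ by \eqref{eq:Z}. Harris' inequality yields
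\[
V_{n+1}(\mu,Y)Z(\mu,Y)\le e^{-m}\,\E'[1/\Pi]=1 .
\]
Now take $\mu=\nu$ and $Y=\{x\}$, and let $n\to\infty$.
\end{proof}

\begin{proposition}[Uniformly integrable models]\label{prop:ui}
Under \emph{(UI)}, for each $\lambda<\lambda_c$ there is $h>0$ with $\sup_a\E_\lambda e^{h|\cC_a|}<\infty$.
\end{proposition}

\begin{proof}
Fix $\lambda'\in(\lambda,\lambda_c)$ and let $m_h(a)=1-\E_{\lambda'}e^{-h|\cC_a|}$. This is the probability that $\cC_a$ contains a green vertex, when vertices are coloured green independently with probability $1-e^{-h}$. For that to happen, either the root is green or one of its neighbours is connected to a green vertex without using the root. So for every $L$,
\[
m_h(a)\le h+\lambda'\int D(a,b)m_h(b)\,Q(\rmd b)
\le h+\lambda'L\|m_h\|_1+\lambda'\int_{\{D(a,\cdot)>L\}}D(a,\cdot)\,\rmd Q .
\]
Since $\lambda'<\lambda_c$, we have $\|m_h\|_1\to0$ as $h\downarrow0$. By (UI), $m_h\to0$ uniformly. Choose $h$ so that $(1-m_h)\lambda'\ge\lambda$ everywhere. Lemma~\ref{lem:comparison} gives $\E_\lambda e^{h|\cC_a|}\le\lambda'/\lambda$.
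\end{proof}

With unbounded degrees, we make up for the heavy thinning of large marks by first increasing their intensity.

\begin{proposition}[From the mean to an exponential moment]\label{prop:tilt}
Suppose that $\int e^{tw}\,\rmd Q<\infty$ for some $t>0$, and that $\chi(\lambda)<\infty$. Then $\E_\lambda e^{h|\cC|}<\infty$ for some $h>0$.
\end{proposition}

\begin{proof}
Discard the null set of marks where $w=\infty$. Let $F$ be either the constant $1$ or $w$. Let $f_n(a)$ be the expected sum of $F$ over the marks of the vertices within graph distance $n$ of the root $(0,a)$, and let $f=\lim_nf_n$. By \eqref{eq:exit} with $S=\varnothing$ and Cauchy--Schwarz,
\begin{equation}\label{eq:fn}
f_n(a)\le F(a)+\lambda\int D(a,b)f_{n-1}(b)\,Q(\rmd b)\le w(a)\bigl(1+\lambda\|f_{n-1}\|_2\bigr).
\end{equation}
In particular each $f_n$ is in $L^2$. Choose $L$ with $\|w\one\{w>L\}\|_2\le1/(2\lambda)$. Multiplying \eqref{eq:fn} by $f_n$ and integrating gives
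\[
\|f_n\|_2^2\le\bigl(1+\lambda\|f_n\|_2\bigr)\Bigl(L\|f\|_1+\frac{\|f_n\|_2}{2\lambda}\Bigr).
\]
So if $\|f\|_1<\infty$, then $\sup_n\|f_n\|_2<\infty$, and \eqref{eq:fn} gives $f\le Cw$.

For $F=1$ we have $\|f\|_1=\chi(\lambda)$, and therefore $\E_\lambda|\cC_a|\le Cw(a)$. For $F=w$, the Mecke equation and the symmetry of connection give
\[
\|f\|_1=\int w(a)\,\E_\lambda|\cC_a|\,Q(\rmd a)<\infty .
\]
From now on $F=w$, and we have shown that $f\le C_1w$ for some $C_1\ge1$.

Choose $\eps\in(0,t)$ so small that $2C_1\lambda\|w(e^{\eps w}-1)\|_2\le1$. Let $\nu=\lambda e^{\eps w(a)}\,\rmd x\,Q(\rmd a)$, and define $\tilde f_n$ like $f_n$ but at intensity $\nu$. We claim that $\tilde f_n\le2C_1w$, which is clear for $n=0$. Regard the process of intensity $\nu$ as the union of the original process and an independent extra one. Apply \eqref{eq:exit} with $S$ consisting of the points of the original process. If the claim holds for $n-1$, then
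\begin{align*}
\tilde f_n(a)&\le f(a)+\E_\lambda\sum_{(y,b)\in\cC_a}\int D(b,b')\,2C_1w(b')\,\lambda(e^{\eps w(b')}-1)\,Q(\rmd b')\\
&\le f(a)\bigl(1+2C_1\lambda\|w(e^{\eps w}-1)\|_2\bigr)\le2C_1w(a).
\end{align*}
This proves the claim, and so $\E_\nu|\cC_a|\le2C_1w(a)$.

Take $h=\eps/(2C_1)$. By Jensen's inequality, the function $q$ of Lemma~\ref{lem:comparison} satisfies $q\ge e^{-\eps w}$. Thus $q\nu\ge\lambda\,\rmd x\,Q(\rmd a)$, and the lemma gives $\E_\lambda e^{h|\cC_a|}\le e^{\eps w(a)}$. The right side is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Case (i) follows from Proposition~\ref{prop:ui}, which also gives Theorem~\ref{thm:mean} under (UI). Case (ii) follows from Proposition~\ref{prop:tilt} and the other two cases of Theorem~\ref{thm:mean}, proved below.
\end{proof}

\subsection{Trading large marks for vertices}\label{sec:dom}

Under (Dom) we compare derivatives with respect to the intensities of different marks, in the manner of Aizenman and Grimmett \cite{AG}.

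\begin{proof}[Proof of Theorem~\ref{thm:mean} under \emph{(Dom)}]
Let $\lambda'=(1+\eps)\lambda<\lambda_c$ with $\eps>0$. Let $H=\{A>L\}$, where $L$ is so large that $\int_HA^2\,\rmd Q\le\eps Q(H^c)$. On a bounded region of space, and for $s\in[0,1]$, consider the intensity
\[
\nu_s=\lambda\bigl(s\one_H(a)+(1+\eps-\eps s)\one_{H^c}(a)\bigr)\,\rmd x\,Q(\rmd a).
\]
Fix a root with cluster $K$. Given the graph, adding a vertex $z$ increases $|K|$ on average by
\[
\Delta(z)=g_K(z)\Bigl(1+\sum_{K'\ne K}|K'|\,g_{K'}(z)\Bigr).
\]
Here the sum is over the other clusters, and $g_K(z)$ is the probability that $z$ is adjacent to $K$.

If $p_i\le Ap_i'$ for all $i$, with $A\ge1$, then $1-\prod_i(1-p_i)\le A\bigl(1-\prod_i(1-p_i')\bigr)$. Indeed, we may assume $p_i\ge p_i'$, and then compare termwise in the identity $1-\prod_i(1-p_i)=\sum_ip_i\prod_{j<i}(1-p_j)$. Hence $\Delta(x,a)\le A(a)^2\Delta(x,a')$ for all $a,a'$. Differentiating the series for an expectation under a finite Poisson process gives
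\[
\frac{\rmd}{\rmd s}\E_{\nu_s}|K|=\lambda\int\E_{\nu_s}\Bigl[\int_H\Delta(x,a)\,Q(\rmd a)-\eps\int_{H^c}\Delta(x,a')\,Q(\rmd a')\Bigr]\rmd x\le0 .
\]
Letting the region increase to $\R^d$, we find that $\E_\lambda|\cC_a|$ is at most the mean size of the root's cluster at intensity $\lambda'$ when all Poisson points with marks in $H$ are removed.

By (Dom) and symmetry, $D(a,b)\le CA(a)A(b)$. So the model on $H^c$ has bounded $D$, and it is subcritical at $\lambda'$. By Proposition~\ref{prop:ui} its mean cluster sizes are bounded by some $X<\infty$. Therefore $\E_\lambda|\cC_a|\le1+\lambda'X\deg(a)\le C'A(a)$, which is integrable.
\end{proof}

\subsection{Trading long edges for vertices}\label{sec:range}

In this section the model is monotone. Constants $c,C>0$ may depend on the model and on the intensities, but not on the length scales.

\begin{definition}[Annulus crossings]
Let $\cA_t$ be the event that a path joins a vertex in $B_t$ to a vertex outside $B_{2t}$, and let $\pi_\lambda(t)=\bbP_\lambda[\cA_t]$. Let $e_\lambda(r,T)$ be the probability that some edge longer than $r$ has an endpoint in $B_T$.
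\end{definition}

Given such an edge, an endpoint $x$ of largest mark has reach $\sR_x>r$ and satisfies $|x|\le T+\sR_x$. Changing the intensity from $1$ to $\lambda$ multiplies the tail of the reach by at most $\max(1,\lambda)$. So the Mecke equation gives
\begin{equation}\label{eq:long}
e_\lambda(r,T)\le C(T/r)^d\,\E[\sR^d;\sR>r],\qquad T\ge r>0 .
\end{equation}
Under (Range) this is at most $CT^dr^{-2d}$.

The main result of this section is the following.

\begin{proposition}[Subcritical annuli are not crossed]\label{prop:annulus}
Under \emph{(Range)}, $\liminf_{t\to\infty}\pi_\lambda(t)=0$ for every $\lambda<\lambda_c$.
\end{proposition}

We pass from annuli to cluster sizes by Gou\'er\'e's renormalisation \cite{Gou}; see also \cite{GT,JJL}. We include the argument in the form we need.

\begin{lemma}[Renormalisation]\label{lem:gouere}
There is $\delta=\delta(d)>0$ with the following property. Let $s\ge0$ and $\E\sR^{d(s+1)}<\infty$. Suppose that $\pi_\lambda(t_0)\le\delta$, and that $e_\lambda(t,20t)\le\delta/2$ for all $t\ge t_0$. Then $|\cC|<\infty$ almost surely and $\E_\lambda|\cC|^s<\infty$.
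\end{lemma}

\begin{proof}
Suppose that $\cA_{10t}$ occurs and no edge longer than $t$ has an endpoint in $B_{20t}$. The crossing path visits both shells $B_{11t}\setminus B_{10t}$ and $B_{20t}\setminus B_{19t}$. Cover each shell by boundedly many balls of radius $t$ centred in it. For one centre $x$ in each shell, there is a crossing from $B(x,t)$ to the outside of $B(x,2t)$ within $B(x,3t)$. These two events concern disjoint balls. Hence, with $C_0=C_0(d)$,
\[
\pi_\lambda(10t)\le C_0\pi_\lambda(t)^2+e_\lambda(t,20t).
\]
Take $\delta=1/(2C_0)$ and $t_k=10^kt_0$. By induction $\pi_\lambda(t_k)\le\delta$, so $\pi_\lambda(t_{k+1})\le\frac12\pi_\lambda(t_k)+e_\lambda(t_k,20t_k)$. By \eqref{eq:long}, $\pi_\lambda(t_k)\to0$. For large $k$ we therefore have
\[
t_{k+1}^{ds}\pi_\lambda(t_{k+1})\le\tfrac12t_k^{ds}\pi_\lambda(t_k)+Ct_k^{ds}\,\E[\sR^d;\sR>t_k].
\]
If $s>0$ the last term is summable, and so $\sum_kt_k^{ds}\pi_\lambda(t_k)<\infty$.

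Let $N$ be the number of vertices in $B_t$. By the Mecke equation,
\[
\lambda v_dt^d\,\bbP_\lambda[\cC\not\subset B_{3t}]\le\E_\lambda[N\one_{\cA_t}].
\]
Poisson tail bounds for $N$ and for the number of vertices in $B_{3t}$ now give, for $t\ge1$,
\[
\bbP_\lambda[|\cC|>Ct^d]\le2\pi_\lambda(t)+Ce^{-ct^d}.
\]
Taking $t=t_k$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean} under \emph{(Range)}]
Let $\lambda<\lambda_c$. By \eqref{eq:long} and Proposition~\ref{prop:annulus}, a suitable large $t_0$ satisfies the hypotheses of Lemma~\ref{lem:gouere}. The case $s=1$ gives $\lambda_T=\lambda_c$.
\end{proof}

We prove Proposition~\ref{prop:annulus} by contradiction. For the next two lemmas, assume (Range) and fix intensities with
\begin{equation}\label{eq:contra}
\lambda<\lambda_1<\lambda_2<\lambda_c,\qquad\liminf_{t\to\infty}\pi_\lambda(t)>0 .
\end{equation}
We first bound connection probabilities from below, using a finite-size criterion of the type in \cite{DCT}. The idea of combining such a criterion with rotation invariance, to obtain connections at polynomial cost, comes from \cite{DRT}.

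\begin{lemma}[Connections by short edges]\label{lem:twopoint}
Let $r$ be sufficiently large, and add any two marked points $y,y'$ at distance at most $14r$ to the RCM of intensity $\lambda_1$. With probability at least $cr^{-d+1/8}$ they are joined by a path which has at least one intermediate vertex, stays in $B(y,31r)$, and uses only edges of length at most $r$.
\end{lemma}

\begin{proof}
\emph{Step 1: heavy vertices.} Since $0\le g\le1$, comparison with the indicator of a ball gives $D(a,b)^2\le2v_d\int|x|^dg(x,a,b)\,\rmd x$. Let $\Delta_r(a)$ be the expected number, at intensity $1$, of neighbours of $(0,a)$ with mark at most $a$ and distance in $(r,2r]$. We have $\Delta_r\le v_d(2r)^d$ and $\Delta_r\le(1+\Delta_r)(1-e^{-\Delta_r})$. So $\int\Delta_r\,\rmd Q\le Cr^d\,\bbP[\sR>r]$ for $r\ge1$, and
\[
\iint D^2\,\rmd Q\,\rmd Q\le C+C\sum_{j\ge0}2^{2dj}\,\bbP[\sR>2^j]<\infty .
\]
There are marks $L$ with $Q([L,\infty))>0$ and $Q((L,\infty))$ arbitrarily small. Fix one such that
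\[
\lambda^2\iint_{a,b>L}D^2\,\rmd Q\,\rmd Q\le\tfrac14
\]
and such that, for some $\xi>0$, the function $g(x,a_0,L)$ is bounded away from $0$ on $B_\xi$. The second requirement can be met because $\deg(a_0)>0$. Call a vertex \emph{heavy} if its mark exceeds $L$, and \emph{light} otherwise. The expected number of self-avoiding heavy paths with $k$ edges starting in $B_T$ is at most $\lambda v_dT^d2^{-k}$.

Let $t$ be large, and put
\[
\ell=t^{3/4},\qquad u=t^{7/8},\qquad T=t^{9/8}.
\]
Let $G_\ell$ be the RCM of intensity $\lambda$ with edges longer than $\ell$ removed. Let $\mathcal H$ be the event that $G_\ell$ has a heavy path starting in $B_T$ whose ends are at distance at least $u/2$. Such a path has at least $t^{1/8}/2$ edges. So $\beta=\bbP[\mathcal H]$ decays faster than any power of $t$.

\emph{Step 2: the finite-size criterion.} Let $\tau(z)$ be the probability that the added points $(0,L)$ and $(z,L)$ are joined in $G_\ell$ within $B_{2t}$, and let
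\[
\phi(t)=\lambda\int_{t<|z|\le t+2u}\tau(z)\,\rmd z .
\]
We claim that $\phi(t)>1/2$ for all large $t$.

Let $\theta_n$ be the probability that $(0,L)$ is joined in $G_\ell$ to a vertex outside $B_{2nt}$, with $\theta_0=1$. Let $S$ consist of the light points in $B_t$ and the heavy points in $B_{t+u}$. Every exit lies in $B_{t+2u}\subset B_{2t}$. A heavy exit lies outside $B_{t+u}$. Tracing its path back to the last light vertex shows that it is the end of a heavy path starting in $B_{t+\ell}$, so $\mathcal H$ occurs. A light exit lies outside $B_t$. Hence \eqref{eq:exit} and monotonicity in the marks give
\[
\theta_{n+1}\le\beta+\phi(t)\theta_n .
\]
If $\phi(t)\le1/2$, it follows that $\theta_n\le2\beta+2^{-n}$.

Now suppose that $\cA_T$ occurs in $G_\ell$ and that $\mathcal H$ fails. The crossing path contains a light vertex in $B_{T+u}$, and this vertex is connected to distance more than $T/2$. Therefore
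\[
\pi_\lambda(T)\le e_\lambda(\ell,2T)+\beta+CT^d\theta_{\lfloor T/4t\rfloor}.
\]
The first term is at most $CT^d\ell^{-2d}=Ct^{-3d/8}$. So $\pi_\lambda(T)\to0$ along any sequence $t\to\infty$ with $\phi(t)\le1/2$. By \eqref{eq:contra}, the claim follows.

\emph{Step 3: prescribing the endpoints.} The shell defining $\phi(t)$ has volume at most $Ct^{d-1/8}$, so it contains a point $z$ with $\tau(z)\ge ct^{-d+1/8}$. Contract space by the factor $t/|z|$. This shortens all edges, which can only increase their probabilities. It multiplies the intensity by at most $(1+2t^{-1/8})^d$.

Put $\lambda'=(\lambda+\lambda_1)/2$. By rotation invariance, we conclude the following for all $t$ above some $t_0$. At intensity $\lambda'$, any two points at distance $t$ with marks at least $L$ are joined with probability at least $ct^{-d+1/8}$, by a path which stays within distance $2t$ of the first point and has no edge longer than $t^{3/4}$. Two such points at distance at most $t_0$ are joined with probability at least $c$, by a chain of boundedly many vertices with marks at least $L$ and steps at most $\xi$.

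Finally, use an independent process of intensity $\lambda_1-\lambda'$. With probability at least $c$, it contains distinct vertices $z\in B(y,\xi)$ and $z'\in B(y',\xi)$ with marks at least $L$, adjacent to $y$ and $y'$ respectively. Since $|z-z'|\le15r$ and $(15r)^{3/4}\le r$, joining $z$ to $z'$ as above gives the required path.
\end{proof}

We now describe the models that arise as long edges are removed.

\begin{definition}[Intermediate models]
Let $0<r\le T/50$. An \emph{$r$-model} is an RCM on $B_{4T}\times\M$ of intensity $f(x)\,\rmd x\,Q(\rmd a)$, where $\lambda_1\le f\le\lambda_2$. Its connection function is $g$ for pairs at distance at most $r$, and $0$ for pairs at distance more than $2r$. For the other pairs it is $g$ if their midpoint lies in a given set, and $0$ otherwise.
\end{definition}

The second half of the next proof is a sprinkling argument in the tradition of \cite{GM}. Its point is that only two sprinkled vertices are needed, however long the connecting path is.

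\begin{lemma}[One trade]\label{lem:trade}
There are constants $C_1$ and $r_1$ such that the following holds whenever $r_1\le r\le T/50$. Let $G$ be an $r$-model, and let $\Lambda$ be a cube of diameter $r$ and centre $x_0$ which meets $B_{3T}$. Obtain $G^-$ from $G$ by forbidding edges longer than $r$ with midpoint in $\Lambda$. Obtain $G^+$ from $G^-$ by multiplying the intensity in $B(x_0,40r)$ by $1+\eps$, where $\eps=C_1r^{-1/16}$. Then
\[
\bbP[G\in\cA_T]\le\bbP[G^+\in\cA_T].
\]
\end{lemma}

\begin{proof}
Note that $B(x_0,40r)\subset B_{4T}$. Let $\Sigma=B_T$, $\Theta=B_{4T}\setminus B_{2T}$ and $U=B(x_0,5r)$. Let $\cS$ be the set of vertices connected in $G^-$ to a vertex of $\Sigma$, and define $\cT$ likewise using $\Theta$. Let $E$ be the event that $\cS\cap\cT=\varnothing$ and that both $\Sigma\cup\cS$ and $\Theta\cup\cT$ meet $U$. Let $F=\{G\ne G^-\}$. We bound the loss from $G$ to $G^-$, and the gain from $G^-$ to $G^+$, in terms of $\bbP[E]$.

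\emph{The loss.} The deleted edges have both ends in $B(x_0,2r)$. So if $G\in\cA_T$ and $G^-\notin\cA_T$, then $E$ and $F$ both occur. Given the vertices, $E$ and $F$ depend on different edges and are independent. The conditional probability of $F$ is an increasing function of the vertices in $B(x_0,2r)$ alone.

The conditional probability of $E$ is decreasing in these vertices. Indeed, $\{\cS\cap\cT=\varnothing\}$ is a decreasing event. Moreover, if $\Sigma$ misses $U$, then a path from $\Sigma$ stopped on first entering $U$ avoids $B(x_0,2r)$, since edges have length at most $2r$. So whether $\Sigma\cup\cS$ meets $U$ does not depend on the vertices in $B(x_0,2r)$. The same holds for $\Theta\cup\cT$. Harris' inequality and \eqref{eq:long} now give
\begin{equation}\label{eq:loss}
\bbP[G\in\cA_T]-\bbP[G^-\in\cA_T]\le\bbP[F]\,\bbP[E]\le Cr^{-d}\,\bbP[E].
\end{equation}

\emph{The gain.} Condition on $\cS$ and $\cT$, with their edges, and suppose that $E$ occurs. Let $\zeta$ be an independent copy of $G^-$, joined to $\cS\cup\cT$ by fresh independent edges. Say that a vertex of $\zeta$ is \emph{attached to $\cS$} if it lies in $\Sigma$ or is adjacent to $\cS$. Define attachment to $\cT$ likewise.

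By the spatial Markov property, the unattached vertices of $\zeta$ have the conditional law of $G^-\setminus(\cS\cup\cT)$. Assume $\eps\le1$, and \emph{retain} each attached vertex in $B(x_0,40r)$ independently with probability $\eps$. The retained vertices have the law of the attached vertices among those added in passing from $G^-$ to $G^+$. So $\cS$, $\cT$, the unattached vertices and the retained vertices together induce a graph which has the conditional law of a subgraph of $G^+$.

If $\cS$ meets $U$, let $y$ be a vertex of $\cS$ in $U$. Otherwise $\Sigma$ meets $U$, and we let $y$ be an auxiliary point of any mark, with $|y-x_0|\le7r$ and $B(y,r)\subset\Sigma$. In both cases, any vertex of $\zeta$ joined to $y$ by an edge of length at most $r$ is attached to $\cS$. Choose $y'$ in the same way for $\cT$ and $\Theta$.

By Lemma~\ref{lem:twopoint}, with probability at least $cr^{-d+1/8}$ there is a path $y,z_1,\dots,z_k,y'$ with $k\ge1$, whose edges have length at most $r$ and whose intermediate vertices lie in $\zeta\cap B(x_0,40r)$. Then $z_1$ is attached to $\cS$ and $z_k$ to $\cT$. Let $z_j$ be the first vertex attached to $\cT$, and let $z_i$ be the last vertex attached to $\cS$ with $i\le j$. The vertices strictly between them are unattached. If $z_i$ and $z_j$ are retained, there is a crossing. As $E$ excludes a crossing in $G^-$,
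\begin{equation}\label{eq:gain}
\bbP[G^+\in\cA_T]-\bbP[G^-\in\cA_T]\ge c\eps^2r^{-d+1/8}\,\bbP[E]=cC_1^2r^{-d}\,\bbP[E].
\end{equation}
Choose $C_1$ so that the right side of \eqref{eq:gain} is at least that of \eqref{eq:loss}. Then choose $r_1$ so that $\eps\le1$ and Lemma~\ref{lem:twopoint} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Suppose that \eqref{eq:contra} holds. In a tiling of $\R^d$ by cubes of diameter $r$, each point lies within $40r$ of at most $C_2=C_2(d)$ centres. Choose $j_0$ with $2^{j_0}\ge r_1$ and
\begin{equation}\label{eq:budget}
\prod_{j\ge j_0}\bigl(1+C_12^{-j/16}\bigr)^{C_2}\le\lambda_2/\lambda_1 .
\end{equation}
Let $T$ be large, and let $J$ be maximal with $2^J\le T/50$. Start from the RCM of intensity $\lambda_1$. Delete the edges longer than $2^{J+1}$ and the vertices outside $B_{4T}$. By \eqref{eq:long}, this changes the probability of $\cA_T$ by $o(1)$ as $T\to\infty$. The result is a $2^J$-model.

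For $r=2^J,2^{J-1},\dots,2^{j_0}$ in turn, tile space by cubes of diameter $r$, and apply Lemma~\ref{lem:trade} successively to each cube meeting $B_{3T}$. The remaining edges longer than $r$ have both ends outside $B_{2T}$, so they can be forbidden without affecting $\cA_T$. This leaves an $r/2$-model. By \eqref{eq:budget}, the intensity never exceeds $\lambda_2$. We conclude that
\[
\pi_\lambda(T)\le\pi_{\lambda_1}(T)\le o(1)+\bbP_{\lambda_2}\bigl[\cA_T\text{ occurs using only edges of length at most }2^{j_0}\bigr].
\]
The model with only these edges has bounded $D$, and it is subcritical at $\lambda_2$. A crossing in it has at least $2^{-j_0}T$ vertices. By Proposition~\ref{prop:ui} and the Mecke equation, the last probability is at most $CT^de^{-cT}$. So $\pi_\lambda(T)\to0$, contradicting \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
(a) The model is monotone, and a vertex of mark $a$ has reach at most $2a$. Also $\deg(a)\ge v_da^d$, and $w(a)\le C(1+a^d)$ when the radius has $2d$ moments. Theorems~\ref{thm:exp} and~\ref{thm:mean} give sufficiency of the moment conditions. Necessity of the exponential moment was noted after Theorem~\ref{thm:exp}.

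Necessity of the polynomial moments is known \cite{Gou,GT}, and the argument is short. For large $r$, the origin is covered by a ball of radius more than $r$ with probability at least $c\int_{a>r}a^d\,Q(\rmd a)$. With probability at least $1/2$, that ball contains $cr^d$ centres of balls of radius at most $r$. Integrating this lower bound on $\bbP_\lambda[|\cC|\ge cr^d]$ against $r^{ds-1}\,\rmd r$ gives the claim.

(b) Here $D$ is a constant multiple of $\kappa$. So $\deg(a)\ge ca$, which gives necessity. Suppose that the mark has an exponential moment. Then $w(a)\le Ca$. If $\rho(u)\le C\rho(2u)$, the inequality $\kappa(a,b)\le a\,\kappa(a',b)$ gives (Dom) with $A$ a constant times a power of $a$. In the other case the model is monotone and
\[
\E\sR^{2d}\le\iiint|x|^{2d}g\,\rmd x\,\rmd Q\,\rmd Q=v_d\int_0^\infty u^2\rho(u)\,\rmd u\iint\kappa^3\,\rmd Q\,\rmd Q<\infty .
\]
In both cases Theorem~\ref{thm:exp} applies.
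\end{proof}

\subsection{Models without sharpness}\label{sec:counter}

In both examples $\M=\{0,1,2,\dots\}$, and we call a mark a \emph{level}. Let $G_k$ be the subgraph induced by levels at most $k$. A vertex of high level will gather a very large cluster, but will be unlikely to meet a vertex of still higher level.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Let $M\ge5$ be an integer. Put $r_k=M^k$, $Q(\{k\})=(1-M^{-d})M^{-dk}$, and
\[
g(x,j,k)=\one\{|j-k|=1,\ |x|\le r_{\max(j,k)}\}.
\]
Let $\gamma=\lambda v_d(1-M^{-d})$, the expected number of level-$k$ vertices in $B_{r_k}$. A vertex has on average $\gamma$ neighbours one level up and at most $\gamma M^d$ one level down. So $\deg$ is bounded. If $\gamma(1+M^d)<1$, clusters are dominated by a subcritical Poisson branching process, and there is exponential decay.

\emph{Infinite mean.} Call $x$ the \emph{parent} of $y$ if $x$ is the only neighbour of $y$ one level up. Let $N_k$ be the number of level-$0$ descendants of a typical level-$k$ vertex. The different levels are independent Poisson processes, so the Mecke equation gives $\E N_k=(\gamma M^de^{-\gamma})^k$. Each level-$0$ vertex has at most one level-$k$ ancestor, and the descendants of a vertex lie in one cluster. Counting pairs of descendants per unit volume gives
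\[
\E_\lambda|\cC_0|\ge M^{-dk}\,\E N_k^2\ge(\gamma^2e^{-2\gamma}M^d)^k\qquad\text{for all }k.
\]
Thus $\chi(\lambda)=\infty$ if $\gamma^2e^{-2\gamma}M^d>1$.

\emph{No percolation.} Let $\beta_k=\bbP[G_k\in\cA_{r_k}]$, so that $\beta_0=0$. This event depends only on the vertices in $B_{3r_k}$. Tile space by cubes of diameter $r_k$, and call a cube \emph{bad} if the same event occurs around its centre.

With probability at least $1-3^d\gamma$ there is no vertex of level $k+1$ in $B_{3r_{k+1}}$. In that case an occurrence of $\cA_{r_{k+1}}$ in $G_{k+1}$ gives a path in $G_k$ whose ends are more than $Mr_k$ apart. Every cube visited by this path is bad. Erasing loops gives a sequence of $\lceil M/2\rceil$ distinct bad cubes, the first meeting $B_{r_{k+1}}$, with consecutive centres at most $2r_k$ apart. A fixed proportion of these cubes have centres pairwise more than $6r_k$ apart, and these are bad independently. Hence, with $c$ and $C$ depending only on $d$,
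\[
\beta_{k+1}\le3^d\gamma+CM^d\,(C\beta_k^{\,c})^{\lceil M/2\rceil}.
\]
Fix $\beta_*\in(0,1/4]$ with $C\beta_*^{\,c}\le1/2$, and let $\gamma_*=3^{-d}\beta_*/2$. If $M$ is large and $\gamma\le\gamma_*$, induction gives $\beta_k\le\beta_*$ for all $k$.

An infinite path from a vertex of level less than $k$ in $B_{r_k}$ either leaves $B_{2r_k}$ within $G_k$, or first meets a level-$k$ vertex in $B_{2r_k}$. So such a path exists with probability at most $\beta_*+2^d\gamma<1/2$. As $k\to\infty$, these events increase to the existence of an infinite cluster. By ergodicity, that event has probability zero.

Finally, take $M$ so large that $\chi$ is infinite at $\gamma=\gamma_*/2$. Then $\lambda_T<\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
We give level $k$ a mass $Q_k$, with $Q_0=1$. The total mass will be finite, and normalising it only rescales $\lambda$. We will choose $1=p_0\ge p_1\ge\cdots>0$ and $0<R_0<R_1<\cdots$, and set
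\[
g(x,j,k)=\max\{p_i:\ i\le\max(j,k),\ |x|\le R_i\},\qquad\max\varnothing=0 .
\]
This model is monotone, and a level-$k$ vertex has reach at most $R_k$.

There is $\delta_1=\delta_1(d)>0$ such that $\sum_kQ_kR_k^d\le\delta_1$ rules out percolation at $\lambda=2$. Indeed, the argument for \eqref{eq:long} gives $e_2(t,20t)\le C(d)\delta_1$ for all $t>0$, and $\pi_2(t)\to0$ as $t\downarrow0$. So Lemma~\ref{lem:gouere} applies with $s=0$. We also take $\delta_1\le2^{-d-1}/v_d$, and we put $R_0^d=\delta_1/2$.

Now let $\lambda=1$. Let $X_k$ be the expected number of level-$0$ vertices in the $G_k$-cluster of a level-$0$ root, so that $X_0\ge1$. We choose the parameters inductively so that $X_k\ge2^k$, and so that $Q_kR_k^d\le2^{-k-1}\delta_1$.

Suppose this is done up to level $k-1$. The clusters of $G_{k-1}$ are finite. So there is $n\ge1$ such that clusters with at most $n$ vertices and diameter at most $n$ contribute at least $2^{k-2}$ to $X_{k-1}$. Let $p_k=\min(p_{k-1},1/n)$, and let $R_k\ge2n$ be chosen below.

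For a level-$k$ vertex $x$, consider the clusters of $G_{k-1}$ which lie in $B(x,R_k)$ and contain a neighbour of $x$. Let $N$ be their total number of level-$0$ vertices. A cluster in this ball with $m\le n$ level-$0$ vertices contains a neighbour of $x$ with probability at least $1-(1-p_k)^m\ge mp_k/2$. By the Mecke equation,
\[
\E N\ge v_d(R_k/2)^d\,\frac{p_k}{2}\,2^{k-2}=c_12^kp_kR_k^d,\qquad c_1=2^{-d-3}v_d .
\]
Define $Q_k=2^{1-k}(c_1p_kR_k^d)^{-2}$. Choose $R_k>R_{k-1}$ so large that
\begin{equation}\label{eq:Rk}
Q_kR_k^{2d-1/k}\le2^{-k-1}\delta_1,\qquad p_kR_k^d\ge2p_{k-1}R_{k-1}^d .
\end{equation}
The first inequality implies $Q_kR_k^d\le2^{-k-1}\delta_1$. Hence the level-$k$ vertices with no other level-$k$ vertex within distance $2R_k$ have density at least $Q_k/2$. Their selection is independent of the associated values of $N$, and the sets counted by $N$ are disjoint for different selected vertices. Counting pairs per unit volume gives
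\[
X_k\ge\tfrac12Q_k(\E N)^2\ge2^k .
\]
This completes the induction. We have $\chi(1)=\infty$ and $\lambda_c\ge2$.

The first part of \eqref{eq:Rk} gives $\sum_kQ_kR_k^\alpha<\infty$, and so $\E\sR^\alpha<\infty$, for every $\alpha<2d$. The second part gives $D(j,k)\le2v_dp_kR_k^d$ for $j\le k$. Therefore
\[
\sum_{j,k}Q_jQ_kD(j,k)^2\le C\sum_kQ_k(p_kR_k^d)^2<\infty .
\]
Thus $D$ defines a bounded operator on $L^2(Q)$. Counting self-avoiding paths bounds $\chi(\lambda)$ by a convergent geometric series for small $\lambda$, so $\lambda_T>0$.
\end{proof}

\end{document}
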